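\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\co}[1]{[\![#1]\!]}

\title{The exact order of asymptotic integrability\\ of the Fermi-Pasta-Ulam-Tsingou chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider long waves in a periodic Fermi-Pasta-Ulam-Tsingou (FPUT) chain of $n=1/h$ particles with potential $W(z)=\frac12z^2+\frac\alpha3z^3+\frac\beta4z^4+\frac\gamma5z^5+\dots$, $\alpha\neq0$. For every $N$ we find all potentials whose dynamics can be transformed into the Korteweg-de Vries (KdV) hierarchy to order $h^{2N}$. At order $h^6$ the sufficient condition $14\alpha^3-27\alpha\beta+12\gamma=0$ of Gallone, Ponno and Rink is also necessary. For $N\geq4$ it is necessary and sufficient that $W$ differ from the Toda potential by $\Oh(z^{N+3})$. In particular, Toda's is the only analytic potential that is integrable to all orders. The normal forms hold for waves travelling in both directions, and the obstructions hold against arbitrary smooth transformations. We also prove that, for true solutions with smooth data of specific energy $\Oh(n^{-4})$, the energy stays in the low modes for a time of order at least $n^7$, and longer if the order of integrability is higher. This time scale was conjectured by the same authors.
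\end{abstract}

\noindent{\bf Keywords:} Fermi-Pasta-Ulam-Tsingou, KdV hierarchy, Toda chain, Normal forms, Metastability.

\section{Introduction}

Energy given to the longest modes of a weakly anharmonic chain remains there for a surprisingly long time. This observation of Fermi, Pasta, Ulam and Tsingou \cite{FPU} is commonly attributed to two nearby integrable systems, the KdV equation \cite{ZK} and the Toda chain \cite{Fl}. A recent account of the rigorous theory is \cite{BCM}. Here we ask how close to integrable the chain really is. We work in the KdV regime, in which a chain of $n=1/h$ particles carries a smooth profile with specific energy of order $h^4$.

Bambusi and Ponno \cite{BP06} showed that the normal form at order $h^2$ is a pair of KdV equations. Gallone, Ponno and Rink \cite{GPR} went two orders further on the invariant manifold of quasi unidirectional waves, by adapting the transformations of Kodama \cite{Ko,HK} to periodic functions. They reached the KdV hierarchy at order $h^4$ for every potential, and at order $h^6$ provided that
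\begin{equation}\label{eq:cond}
14\alpha^3-27\alpha\beta+12\gamma=0\,.
\end{equation}
The result at order $h^4$ was extended to counter-propagating waves in \cite{GP}. These papers do not decide whether more general transformations would make \eqref{eq:cond} superfluous, nor what happens beyond order $h^6$.

It was also conjectured in \cite[Remark 3]{GPR} that thermalization takes a time at least $n^7$. According to \cite{BCM}, the longest lifetime proved for the packet of low modes is of order $n^4$. That bound is due to Bambusi and Maspero \cite{BM} and concerns small analytic profiles. The recent result \cite{BP26} allows a small total energy $E$ independent of $n$, for times slightly shorter than $1/E$. On the infinite chain, the KdV approximation has been justified at low regularity for times of order $h^{-3}\log(1/h)$ \cite{KL,HJ}.

In this paper we determine the order of integrability of every potential, and we prove the conjectured lower bound. One might expect each order to impose one more relation on the Taylor coefficients of $W$, leaving $\beta$ free. This is not what happens, because a second obstruction appears at order $h^8$:
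\begin{center}
\emph{a chain is integrable to third order exactly when \eqref{eq:cond} holds,\\ and to any higher order exactly when it agrees with the Toda chain to that order.}
\end{center}

Several of our tools come from earlier work. The edges of the Toda spectrum were related to Hill operators in \cite{BKP}, and Gieseker \cite{Gi} derived a formal deformation of the KdV hierarchy from the Toda hierarchy. For perturbed KdV equations on the line, obstacles to integrability were studied by differential algebra in \cite{HK,KM}. Dubrovin \cite{Du} singled out the Toda potential in a different problem, that of local integrals for long waves of finite amplitude. Our obstructions combine Poincar\'e's argument on resonant tori with the test of resonant amplitudes of Zakharov and Schulman \cite{ZS,ZOOC}. To control short waves we use an adiabatic projector of the type constructed by Nenciu \cite{Ne}, and a splitting into low and high modes as in \cite{BG}.

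Section \ref{sec:form} contains the two main statements, Theorems \ref{thm:main} and \ref{thm:time}. In Section \ref{sec:toda} we normalise the Toda chain to all orders, and in Section \ref{sec:nf} we treat a general chain as a perturbation of it. Section \ref{sec:obs} shows that these normal forms cannot be improved, which proves Theorem \ref{thm:main}. Theorem \ref{thm:time} is proved in Section \ref{sec:time}.

\section{Formulation of the main results}\label{sec:form}

The periodic FPUT chain is the system
\begin{equation}\label{eq:chain}
\frac{dq_j}{d\tau}=p_j\,,\qquad \frac{dp_j}{d\tau}=W'(q_{j+1}-q_j)-W'(q_j-q_{j-1})\,,\qquad j\in\Z/n\Z\,.
\end{equation}
We assume that $W(z)=\frac12z^2+\frac\alpha3z^3+\frac\beta4z^4+\frac\gamma5z^5+\Oh(z^6)$ is smooth and that $\alpha\neq0$. The Toda potential with the same $\alpha$ is $W_T(z)=(e^{2\alpha z}-1-2\alpha z)/4\alpha^2$. It has $\beta=\beta_T:=\frac23\alpha^2$. Put $h=1/n$, $t=h\tau$ and
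\begin{equation}\label{eq:RP}
R\big(h(j+\tfrac12),t\big)=2\alpha h^{-2}(q_{j+1}-q_j)\,,\qquad P(hj,t)=2\alpha h^{-2}p_j\,.
\end{equation}
With $D_hf(x)=h^{-1}(f(x+h/2)-f(x-h/2))$, the equations become $R_t=D_hP$ and $P_t=D_h(R+\mathcal N(R))$, where
\[
\mathcal N(R)=\frac{2\alpha}{h^2}W'\Big(\frac{h^2R}{2\alpha}\Big)-R\sim\sum_{m\geq2}\frac{\phi_m}{m!}h^{2m-2}R^m\,,\qquad \phi_m=\frac{W^{(m+1)}(0)}{(2\alpha)^{m-1}}\,.
\]
We have $\phi_2=1$, and all $\phi_m$ equal $1$ for the Toda chain. Writing $\delta_m=\phi_m-1$, we find
\[
14\alpha^3-27\alpha\beta+12\gamma=2\alpha^3(2\delta_4-9\delta_3)\,,\qquad \beta-\beta_T=\tfrac23\alpha^2\delta_3\,.
\]
The discrete Riemann invariants of \cite{GPR} are $U=R+P$ and $V=R-P$. They satisfy
\begin{equation}\label{eq:UV}
U_t=D_h\big(U+\mathcal N(\tfrac{U+V}2)\big)\,,\qquad V_t=-D_h\big(V+\mathcal N(\tfrac{U+V}2)\big)\,.
\end{equation}
The strain has zero average by periodicity, and so does the momentum in the centre of mass frame. We therefore take $U$ and $V$ in the space $C_0^\infty$ of smooth real functions $f$ on $\T=\R/\Z$ with $\av f:=\int_\T f\,dx=0$. Except in Theorem \ref{thm:time} and its proof, the vector field $X=(X^U,X^V)$ of \eqref{eq:UV} is regarded as a formal series in $h^2$.

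\paragraph{Transformations.}
Let $\partial=\partial_x$ and $f^\circ=f-\av f$, and let $\partial^{-1}f$ be the primitive of $f^\circ$ with zero average. Denote by $\mathcal A$ the smallest real algebra of maps $(C_0^\infty)^2\to C^\infty(\T)$ that contains $1,U,V$ and is closed under $\partial$ and $\partial^{-1}$. It is then closed under averaging. Its elements are polynomial maps that commute with translations. We call those that do not depend on $x$ \emph{scalars}. A \emph{Kodama transformation} is a formal map
\[
(U,V)\mapsto(\Psi(U,V),\Psi(V,U))\,,\qquad \Psi=U+h^2G_2+h^4G_4+\dots\,,\qquad G_{2m}\in\mathcal A\,,\quad\av{G_{2m}}=0\,.
\]
These maps do not depend on time, and they form a group. They preserve the symmetry $(U,V,t)\mapsto(V,U,-t)$ of \eqref{eq:UV}, so we only write the equation for $U$.

The manifold of quasi unidirectional waves is the formal invariant graph $V=c(U,h)=\sum_{m\ge1}h^{2m}c_{2m}(U)$, with $c_{2m}\in\mathcal A$ of zero average. Its first two terms are computed in \cite{GPR}. It exists and is unique to all orders. Indeed, $c_{2m}'(U)U_x=\partial c_{2m}$, so the invariance equation $c'(U)X^U(U,c)=X^V(U,c)$ equates $2\partial c_{2m}$ to an element of $\mathcal A$ of zero average that involves only $c_2,\dots,c_{2m-2}$. The dynamics on this manifold is
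\begin{equation}\label{eq:red}
U_t=\mathcal F(U,h):=X^U(U,c(U,h))\,.
\end{equation}

\paragraph{The KdV hierarchy.}
We use the following classical facts, see \cite{La,KP}. The differential operator $M_{2j+1}(U)=4^j\big((\partial^2+U)^{j+1/2}\big)_+=4^j\partial^{2j+1}+\dots$ is skew-symmetric. It is homogeneous of weight $2j+1$ if $\partial$ has weight $1$ and $U$ has weight $2$. The commutators $K_{2j+1}(U)=[M_{2j+1},\partial^2+U]$ are functions of zero average, with linear part $\partial^{2j+1}U$. They are the commuting vector fields of the hierarchy:
\[
K_1=U_x\,,\quad K_3=U_{3x}+6UU_x\,,\quad K_5=U_{5x}+20U_xU_{2x}+10UU_{3x}+30U^2U_x\,,\quad\dots
\]
They have common integrals $I_j=\av{(\partial^jU)^2+\dots}$, where the dots stand for a polynomial in $U,\dots,\partial^{j-1}U$ without terms of degree less than three. For example, $I_2=\av{U_{2x}^2-10UU_x^2+5U^4}$. Here and below, $U_x^2$ means $(U_x)^2$. Bounds on $I_0,\dots,I_s$ imply a bound on the $H^s$ norm $\|U\|_s$.

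\medskip
Now define
\[
N_*=\begin{cases}
2&\text{if \eqref{eq:cond} fails,}\\
3&\text{if \eqref{eq:cond} holds and }\beta\neq\beta_T\,,\\
p-3&\text{if $W-W_T$ vanishes at $0$ to order exactly $p$, with $6\leq p\leq\infty$.}
\end{cases}
\]
Exactly one of these cases occurs.

\begin{theorem}\label{thm:main}
For every integer $N\geq1$ the following are equivalent.
\begin{itemize}
\item[i)] $N\leq N_*$.
\item[ii)] A Kodama transformation brings the full system \eqref{eq:UV} into the form
\begin{equation}\label{eq:nf}
U_t=\sum_{j=0}^Nh^{2j}\,\mathcal C_{2j+1}(U,V,h)\,K_{2j+1}(U)+\Oh(h^{2N+2})\,,
\end{equation}
where the coefficients are series of scalars with
\begin{equation}\label{eq:C}
\mathcal C_{2j+1}=\frac1{4^j(2j+1)!}+\Oh(h^4)\,.
\end{equation}
\item[iii)] Some formal transformation $U\mapsto U+h^2G_2(U)+\dots$, whose coefficients are arbitrary smooth maps from a neighbourhood of $0\in C_0^\infty$ to $C_0^\infty$, turns \eqref{eq:red} into a linear combination of the $K_{2j+1}$ with $x$-independent coefficients, up to $\Oh(h^{2N+2})$.
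\item[iv)] There are smooth functions $J_2,\dots,J_{2N}$ near $0\in C_0^\infty$ such that the derivative of $I_2+h^2J_2+\dots+h^{2N}J_{2N}$ along \eqref{eq:red} is $\Oh(h^{2N+2})$.
\end{itemize}
In particular, an analytic potential has these properties for all $N$ if and only if it is the Toda potential.
\end{theorem}

For instance, the quartic $\alpha+\beta$ chain has $N_*=3$ if $\beta=\frac{14}{27}\alpha^2$, and $N_*=2$ otherwise.

\begin{remark}
The truncated system \eqref{eq:nf} conserves every $I_j(U)$ and $I_j(V)$. We do not claim that it conserves the $\mathcal C_{2j+1}$. In \cite{GPR} conserved coefficients are reached by a last transformation that contains a time integral along the solution. With the same device our coefficients become numerical constants, at every order. It suffices to flow back along each of the commuting fields $K_{2j+1}$ for the time $h^{2j}\int_0^t\big(\mathcal C_{2j+1}-\frac{1}{4^j(2j+1)!}\big)dt'$.
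\end{remark}

Our second result concerns true solutions of \eqref{eq:chain} with $\sum p_j=0$. Let $\hat R_k=h\sum_xR(x)e^{-2\pi\ii kx}$ and $\hat P_k=h\sum_xP(x)e^{-2\pi\ii kx}$, where each sum runs over the $n$ points of $\T$ at which \eqref{eq:RP} defines the function. We describe the state of the chain by
\begin{equation}\label{eq:w}
w=(U,V)=\sum_{|k|\leq n/2}\big(\hat R_k+\hat P_k,\ \hat R_k-\hat P_k\big)e^{2\pi\ii kx}\,.
\end{equation}
The harmonic energy of the $k$-th mode is $E_k=h^3|\hat w_k|^2/16\alpha^2$.

\begin{theorem}\label{thm:time}
Let $N$ be an integer with $2\leq N\leq N_*$. Let $\varepsilon>0$ be arbitrary if $N=3$ and $\beta\neq\beta_T$, and let $\varepsilon=0$ in all other cases. Let $\mathcal B\subset(C_0^\infty)^2$ be bounded in every Sobolev norm, and let $s\geq0$ be an integer. Then there are $c,C,n_0>0$ such that, for $n\geq n_0$, every solution of \eqref{eq:chain} with $w(0)\in\mathcal B$ satisfies
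\[
\|w(\tau)\|_s\leq C\qquad\text{for}\quad|\tau|\leq c\,n^{2N+3-\varepsilon}\,.
\]
On the same interval, for $j\leq s$,
\[
|I_j(U(\tau))-I_j(U(0))|+|I_j(V(\tau))-I_j(V(0))|\leq C\big(n^{-2}+|\tau|\,n^{-2N-3+\varepsilon}\big)\,.
\]
\end{theorem}

\begin{remark}
The choice $N=2$ is always allowed. So every chain obeys $E_k\leq Cn^{-3}|k|^{-2s}$ for $|\tau|\leq cn^7$, the time scale conjectured in \cite{GPR}. Under \eqref{eq:cond} the time is at least $n^{9-\varepsilon}$. The profiles need be neither small nor unidirectional. The theorem covers data as in the original experiment, with a fixed number of excited modes, at specific energy $\Oh(n^{-4})$.

By Theorem \ref{thm:main} iv), no smooth correction of $I_2$ has a formal drift rate of higher order than $n^{-2N_*-3}$. We do not prove that the drift accumulates, so we obtain no upper bound on the thermalization time. We also make no claim about the thermodynamic limit.
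\end{remark}

\section{The Toda chain to all orders}\label{sec:toda}

\begin{theorem}\label{thm:toda}
For $W=W_T$ there is a Kodama transformation $\Psi_T$ that gives \eqref{eq:nf} and \eqref{eq:C} for all $N$ at once. The linear part of $\Psi_T$ is a Fourier multiplier acting on $U$ alone. Moreover $\Psi_T=U+h^2G+\Oh(h^4)$, with
\begin{equation}\label{eq:G}
G=(\xi U)_x-\tfrac1{24}U_{2x}+\tfrac1{16}(V^2-U^2)^\circ\,,\qquad\xi=\partial^{-1}\big(\tfrac1{24}U+\tfrac18V\big)\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $T=e^{h\partial/2}$, $A=e^{h^2R/2}$ and $\mathcal L_\pm=T^{\pm1}AT^{\pm1}$. Flaschka's Lax pair \cite{Fl} reads
\[
\mathcal L=P+h^{-2}(\mathcal L_++\mathcal L_--2)\,,\qquad\mathcal M=(\mathcal L_+-\mathcal L_-)/2h\,.
\]
The equation $\mathcal L_t=[\mathcal M,\mathcal L]$ follows from $[\mathcal L_+,\mathcal L_-]=hD_h(A^2)$ and $[\mathcal L_\pm,P]=\pm hT^{\pm1}(A\,D_hP)T^{\pm1}$. Both operators are series in $h^2$ of differential operators with coefficients in $\mathcal A$. The first is symmetric, the second is skew-symmetric, and
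\begin{equation}\label{eq:Lexp}
\mathcal L=\partial^2+U+h^2\big(\tfrac1{12}\partial^4+\tfrac12\partial R\partial+\tfrac18R_{2x}+\tfrac14R^2\big)+\Oh(h^4)\,.
\end{equation}
Let $\mathcal D_e$ consist of the series of terms $h^{2m}a\partial^l$ in which $a\in\mathcal A$ is homogeneous of some degree $d$ and $l+2d-2m\leq e$. Then $\mathcal D_e\mathcal D_f\subset\mathcal D_{e+f}$ and $[\mathcal D_e,\mathcal D_f]\subset\mathcal D_{e+f-1}$. Differentiation along \eqref{eq:UV} preserves $\mathcal D_e$. Finally, $\mathcal L\in\mathcal D_2$ and $\mathcal M\in\mathcal D_1$.

\paragraph{Reduction to a Hill operator.}
Consider symmetric operators $\Lambda=\partial^2+U+\Oh(h^2)\in\mathcal D_2$ that evolve according to
\begin{equation}\label{eq:lax}
\Lambda_t=[M,\Lambda]+F(\Lambda)\,,
\end{equation}
where $M\in\mathcal D_1$ is skew-symmetric and $F$ is a series in $h^2$ of polynomials with scalar coefficients. The operator $\mathcal L$ belongs to this class. Two operations preserve the class.
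\begin{itemize}
\item[(1)] $\Lambda\mapsto e^g\Lambda e^{-g}$, with $g=\Oh(h^2)$ skew-symmetric and in $\mathcal D_1$. This replaces $M$ by $e^gMe^{-g}+(e^g)_te^{-g}$, which is a series of iterated commutators of skew-symmetric elements of $\mathcal D_1$.
\item[(2)] $\Lambda\mapsto\Lambda-h^{2m}\sigma\Lambda^l$, with $m\geq1$, $l\geq0$, and $\sigma$ a scalar such that $h^{2m}\sigma\partial^{2l}\in\mathcal D_2$. This changes only $F$, because the old $\Lambda$ is a series of polynomials in the new one.
\end{itemize}
The coefficient of $h^{2m}$ in $\Lambda$ is symmetric, so its leading term $a\partial^{2l}$ has even order. If $l\geq1$, apply (1) with
\[
g=\tfrac12h^{2m}(\xi\partial^{2l-1}+\partial^{2l-1}\xi)\,,\qquad\xi=\tfrac12\partial^{-1}a\,.
\]
Since $[g,\partial^2]=-2h^{2m}\xi_x\partial^{2l}+\dots$, this replaces $a$ by $\av a$. Then (2) with $\sigma=\av a$ lowers the order. Repeat until $l=0$, and remove the average by (2). Lower powers of $h$ are not affected. Doing this for $m=1,2,\dots$, we arrive at $\Lambda=\partial^2+\Psi_T$, where $\Psi_T=U+\Oh(h^2)$ is a function of zero average.

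For $m=1$ we first subtract $\frac1{12}(\partial^2+U)^2=\frac1{12}(\partial^4+2\partial U\partial+U_{2x}+U^2)$ from the bracket in \eqref{eq:Lexp}. The leading term is then $2\partial\xi_x\partial$, with $\xi$ as in \eqref{eq:G}. Since
\[
[\xi\partial+\tfrac12\xi_x,\partial^2+U]=-2\partial\xi_x\partial-\tfrac12\xi_{3x}+\xi U_x\,,
\]
we obtain $G=\big(\xi U_x-\frac12\xi_{3x}+\frac18R_{2x}+\frac14R^2-\frac1{12}U_{2x}-\frac1{12}U^2\big)^\circ$. This is \eqref{eq:G}.

\paragraph{The evolution of the potential.}
We work modulo an arbitrary power of $h$. Choose $j\geq0$ so that $M=a\partial^{2j+1}+\dots$ has order at most $2j+1$ and $F(\Lambda)=f\Lambda^{j+1}+\dots$ has degree at most $j+1$. The left side of \eqref{eq:lax} is now a function, so the coefficient of $\partial^{2j+2}$ gives $2a_x=f$. By periodicity, $f=0$ and $a$ is a series of scalars.

Subtract $4^{-j}aM_{2j+1}(\Psi_T)$ from $M$. This changes $[M,\Lambda]$ by the function $4^{-j}aK_{2j+1}(\Psi_T)$. The new $M$ is skew-symmetric, lies in $\mathcal D_1$, and has order at most $2j-1$. Descending in $j$, we find
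\[
(\Psi_T)_t=\sum_ja_jK_{2j+1}(\Psi_T)+f_0\,,
\]
where $f_0$ and $a_j\in\mathcal D_{-2j}$ are series of scalars. Averaging gives $f_0=0$.

The part of $a_j$ of degree $d$ is $\Oh(h^{2j+2d})$. The part of degree one vanishes, because a translation invariant continuous linear functional on $(C_0^\infty)^2$ is zero. To find the part $a_j^0$ of degree zero, write the linear part of $\Psi_T$ as $\ell_1U+\ell_2V$, with Fourier multipliers $\ell_1=1+\Oh(h^2)$ and $\ell_2$. Then
\[
\ell_1D_hU-\ell_2D_hV=\sum_ja_j^0\partial^{2j+1}(\ell_1U+\ell_2V)\,.
\]
Hence $\sum a_j^0\partial^{2j+1}=D_h=\sum\frac{h^{2j}}{4^j(2j+1)!}\partial^{2j+1}$ and $\ell_2=0$. Expressing the $a_j$ in the new variables gives \eqref{eq:nf} and \eqref{eq:C}.
\end{proof}

\section{A normal form theorem}\label{sec:nf}

We now normalise a general chain, keeping track of the first term that is left over.

\begin{theorem}\label{thm:nf}
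Let $N_*<\infty$. A Kodama transformation $\Psi$ brings \eqref{eq:UV} into the form
\begin{equation}\label{eq:nfY}
U_t=\sum_{j\geq0}h^{2j}\mathcal C_{2j+1}K_{2j+1}(U)+h^{2N_*+2}\,Y(U,V)+\Oh(h^{2N_*+4})\,,
\end{equation}
where \eqref{eq:C} holds and $Y\in\mathcal A$ is as follows.
\begin{itemize}
\item[a)] If $2\delta_4\neq9\delta_3$, then $Y=\mu\,\partial(U^4)$ with $\mu=(2\delta_4-9\delta_3)/768$.
\item[b)] If $2\delta_4=9\delta_3\neq0$, then $Y$ has no terms of degree less than two.
\item[c)] If $\delta_3=\delta_4=0$, then $Y=\frac{\delta_m}{2^mm!}\sum_i\binom mi\av{V^i}\,\partial(U^{m-i})$, with $m=N_*+2$ and $\delta_m\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $[g,X]=g'X-X'g$. The flow of $g$ at time $h^{2m}$ transforms a vector field $X$ into $X+h^{2m}[g,X]+\frac12h^{4m}[g,[g,X]]+\dots$. We specify a generator by its first component, the second being obtained by exchanging $U$ and $V$. Put $Z=U+V$.

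\paragraph{Averaging.}
Let $f(U)$ and $\tilde f(V)$ be elements of $\mathcal A$ that depend on one variable each, and let $H=\frac12\partial(f\,\partial^{-1}\tilde f)$. The bracket of $H$ with the leading vector field $(U_x,-V_x)$ is $-\partial(f\tilde f^\circ)$. So, at any positive order in $h$, a term $\partial(f\tilde f)$ can be replaced by $\av{\tilde f}\,\partial f$.

By \eqref{eq:C}, the effect at the next order is the bracket of $H$ with $\frac1{24}(K_3(U),-K_3(V))$. This is again a sum of terms $\partial(f_1(U)\tilde f_1(V))$. Each $\tilde f_1$ lies in the range of $\partial$ or $\partial^{-1}$ and so has zero average. Averaging therefore removes these new terms entirely.

In case c), the field $X^U$ differs from that of the Toda chain by $h^{2m-2}\frac{\delta_m}{2^mm!}\partial(Z^m)+\Oh(h^{2m})$. Applying $\Psi_T$ and averaging once proves c).

\paragraph{The perturbation in Toda coordinates.}
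In cases a) and b), put $\kappa=\delta_3/48$. The difference between $X$ and the Toda field has components $\pm D_h\big(h^4\kappa Z^3+h^6\frac{\delta_4}{384}Z^4\big)+\Oh(h^8)$. We apply $\Psi_T$. The derivative of \eqref{eq:G} in the direction $((Z^3)_x,-(Z^3)_x)$ is
\[
\partial\Big(\xi(Z^3)_x-\tfrac1{12}U(Z^3)^\circ-\tfrac1{24}(Z^3)_{2x}-\tfrac3{32}Z^4\Big)\,.
\]
Also $G(U,V)+G(V,U)=(\xi U+\eta V)_x-\frac1{24}Z_{2x}$, where $\eta=\partial^{-1}(\frac1{24}V+\frac18U)$. Hence the new equation is the Toda normal form plus $h^4\kappa\,\partial(Z^3)+h^6\partial\Theta+\Oh(h^8)$, with
\[
\Theta=\tfrac{\delta_4}{384}Z^4+\kappa\Big(\tfrac18Z^2Z_{2x}+\tfrac14Z^2V_x\,\partial^{-1}(V-U)-\tfrac18Z^2(U^2+6UV+V^2)-\tfrac1{12}U(Z^3)^\circ-\tfrac3{32}Z^4\Big).
\]
At order $h^6$ we write $\equiv$ for equality modulo \emph{harmless} terms. These are the scalar multiples of $1$, $K_1$ and $K_3$, and the real multiples of $\av{U^2}UU_x$ and $\av{V^2}UU_x$.

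We set aside the harmless term containing $\av{Z^3}U_x$ and average at orders $h^4$ and $h^6$. The term containing $\partial^{-1}U$ disappears, since $\av{V^iV_x}=0$. The other mixed terms become harmless, since $\av V=0$ and $\av{V_x\partial^{-1}V}=-\av{V^2}$. The multiple of $\av{V^2}U_x$ at order $h^4$ goes into $\mathcal C_1$. As $\frac{\delta_4}{384}-\frac{29}{96}\kappa=\mu+\frac{25}{96}\kappa$, what remains of the perturbation is
\begin{equation}\label{eq:rest}
h^4\kappa\,\partial(U^3)+h^6\,\partial\Big(\tfrac\kappa8U^2U_{2x}+\big(\mu+\tfrac{25}{96}\kappa\big)U^4\Big)\,.
\end{equation}

\paragraph{Normalisation at orders $h^4$ and $h^6$.}
We use the generators of \cite{HK,GPR}. The brackets below follow from the Leibniz rule. The last holds modulo harmless terms, and the others are exact.
\[
\begin{array}{|l|l|l|}\hline
g&X&[g,X]\\\hline\hline
g_0=U_{2x}+2U^2&K_3&-4\,\partial(U^3)\\
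g_0&K_5&-\partial(20U^2U_{2x}+20UU_x^2+30U^4)\\
g_0&\partial(U^3)&\partial(6UU_x^2-3U^4)\\
g_1=U_{4x}+6U_x^2+8UU_{2x}&K_3&36U_x^3+96UU_xU_{2x}\\
g_2=U^3&K_3&-6U_x^3-18UU_xU_{2x}-6U^3U_x\\
g_3=U_x\,\partial^{-1}(U^2)&K_3&-3U_x^3-6UU_xU_{2x}-3U^2U_{3x}-2U^3U_x\\\hline
\end{array}
\]
Replacing $g_i$ by $g_i^\circ$ adds only harmless terms. In the first row it adds $12\av{U^2}U_x$.

The flow of $6\kappa g_0^\circ$ at time $h^2$ thus cancels the first term of \eqref{eq:rest}, up to a contribution to $\mathcal C_1$. The bracket of a generator with a scalar multiple of $K_1$ is again such a multiple. So the flow adds $6\kappa\big[g_0,\frac1{1920}K_5+\frac\kappa2\partial(U^3)\big]$ at order $h^6$, modulo harmless terms. The perturbation at that order becomes
\[
\mu\,\partial(U^4)+\tfrac\kappa{48}\,\partial\big(3U^2U_{2x}-3UU_x^2+8U^4\big)+9\kappa^2\,\partial\big(2UU_x^2-U^4\big)\,.
\]
By the table,
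\[
[-g_1-5g_2-g_3,K_3]\equiv\partial(3U^2U_{2x}-3UU_x^2+8U^4)\,,\qquad[\tfrac16g_1+\tfrac23g_2,K_3]\equiv\partial(2UU_x^2-U^4)\,.
\]
The flow at time $h^4$ of a combination of $g_1^\circ,g_2^\circ,g_3^\circ$ therefore leaves only $\mu\,\partial(U^4)$ and harmless terms.

For $\sigma=\av{U^2}$ or $\av{V^2}$, the bracket of $\sigma U$ with $(K_3(U),-K_3(V))$ is $-6\sigma UU_x$. One more flow at time $h^4$ removes these terms. The multiples of $K_1$ and $K_3$ go into $\mathcal C_1$ and $\mathcal C_3$, in agreement with \eqref{eq:C}. The multiple of $1$ vanishes because the vector field has zero average. This proves a).

In case b) we have $\mu=0$, so \eqref{eq:nfY} holds with some $Y\in\mathcal A$. The linear part of each transformation used is a Fourier multiplier acting on $U$ alone. The linear part of the equation is thus still $D_hU$, and this is the linear part of the sum in \eqref{eq:nfY}. The origin remains an equilibrium. This proves b).
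\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:obs}

Theorems \ref{thm:toda} and \ref{thm:nf} show that i) implies ii). To get iii) from ii), use $\Psi(U,c(U,h))$ as a coordinate on the invariant manifold. To get iv) from iii), compose $I_2$ with the transformation. It remains to show that iv) fails for $N=N_*+1<\infty$. With $Y$ as in Theorem \ref{thm:nf}, put
\[
E(U,V)=I_2'(U)\,Y(U,V)\,.
\]
We first show that iv) forces certain Taylor coefficients of $E$ to vanish, and then find one that does not.

\paragraph{A necessary condition.}
In this section wave numbers lie in $2\pi\Z\setminus\{0\}$. We use the Birkhoff coordinates of Kappeler and P\"oschel \cite{KP}. These are real analytic coordinates $z_k=\overline{z_{-k}}=\av{Ue^{-\ii kx}}+\Oh(U^2)$ on each Sobolev space $H^s$, $s\ge0$ an integer, of functions of zero average. In them $K_{2j+1}$ reads $\dot z_k=\ii\varpi_{2j+1,k}z_k$. The frequencies are odd in $k$ and depend only on the actions $z_lz_{-l}$, and
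\begin{equation}\label{eq:freq}
\varpi_{1,k}=k\,,\qquad\varpi_{3,k}=-k^3+\frac6k\,z_kz_{-k}+\Oh(z^4)\,.
\end{equation}
Call a monomial $z_{k_1}\cdots z_{k_p}$ \emph{reduced} if $k_i+k_j\neq0$ for all $i,j$, and \emph{resonant} if $\sum k_i=\sum k_i^3=0$.

\begin{theorem}\label{thm:poinc}
If iv) holds for $N=N_*+1$, then the Taylor series of $E(U,0)$ in Birkhoff coordinates contains no reduced resonant monomial.
\end{theorem}

\begin{proof}
In the variables of Theorem \ref{thm:nf}, the invariant manifold is still a graph $V=\Oh(h^2)$. The vector field on it is
\[
K_1+\tfrac{h^2}{24}K_3+\sum_{l=2}^Nh^{2l}T_l+h^{2N}Y(U,0)+\Oh(h^{2N+2})\,,
\]
where each $T_l$ is a combination of the $K_{2j+1}$ with scalar coefficients. Property iv) persists in these variables. Let vector fields act as derivations, and put $J_0=I_2$. For $2\leq m\leq N$ we get
\begin{equation}\label{eq:hom}
K_1J_{2m}+\tfrac1{24}K_3J_{2m-2}+\sum_{l=2}^mT_lJ_{2m-2l}=\begin{cases}0&\text{if }m<N\,,\\-E(U,0)&\text{if }m=N\,.\end{cases}
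\end{equation}
Fix a reduced resonant monomial, and set to zero all pairs $z_{\pm k}$ that do not occur in it. All $K_{2j+1}$ are tangent to the resulting finite-dimensional subspace. So \eqref{eq:hom} holds for the Taylor series of the restrictions.

Scalars, including $E$, are translation invariant. We may therefore discard from each $J_{2m}$ the monomials whose indices have nonzero sum. After this, $K_1J_{2m}=0$.

Every series is uniquely a sum of reduced monomials $z_{l_1}\cdots z_{l_q}$ multiplied by series in the actions. The field $K_3$ multiplies such a term by $\ii\sum_i\varpi_{3,l_i}$. By \eqref{eq:freq}, this factor is a nonzero series when $q\geq1$. A series annihilated by $K_3$ thus depends only on the actions, and is annihilated by every $T_l$. By induction on $m$, this applies to $J_0,\dots,J_{2N-4}$.

The last equation in \eqref{eq:hom} now reads $K_3J_{2N-2}=-24E(U,0)$. Our monomial does not occur on the left, because its factor $\sum_i\varpi_{3,k_i}$ vanishes at $z=0$.
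\end{proof}

\paragraph{Cases a) and c).}
Here $Y(U,0)$ is a nonzero multiple of $\partial(U^m)$, with $m\geq4$. The part of $E(U,0)$ of lowest degree is a nonzero multiple of $\av{U^mU_{5x}}$. If $\sum k_i=0$, the coefficient of $z_{k_1}\cdots z_{k_{m+1}}$ is therefore a nonzero multiple of $\sum k_i^5$. Consider the following lists of integers.
\[
\begin{array}{|l|r|}\hline
\text{list}&\text{sum of fifth powers}\\\hline\hline
(1,5,-7,-8,9)&12600\\
(1,1,1,-4,-4,5)&1080\\
(1,2,2,-3,-3,-3,4)&360\\
(2,2,2,2,-5,-5,-5,7)&7560\\
(2,2,2,-3,-3,4,-5,-5,6)&2160\\\hline
\end{array}
\]
Each has zero sum, zero sum of cubes, and no two opposite entries. (Such lists are known in gauge theory as anomaly-free charges \cite{BDS}.) Appending a large integer multiple of the first list preserves these properties and keeps the sum of fifth powers nonzero. So there is such a list of every length $m+1\geq5$. After multiplication by $2\pi$ it gives a reduced resonant monomial that occurs in $E(U,0)$. By Theorem \ref{thm:poinc}, iv) fails.

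\paragraph{Case b): the five-wave amplitude.}
Now $Y$ is a term of order $h^8$ that we have not computed. We shall read off its resonant coefficient directly from \eqref{eq:UV}. Put $J=I_2\circ\Psi$. By \eqref{eq:nfY},
\begin{equation}\label{eq:JX}
J'X=h^8E+\Oh(h^{10})\,.
\end{equation}
By Theorem \ref{thm:nf} b), $E$ has no terms of degree less than three.

Let $k_1,\dots,k_5\in2\pi\Z$ have zero sum. For $S\subset\{1,\dots,5\}$ put
\[
k_S=\sum_{i\in S}k_i\,,\qquad\Omega_S=\sum_{i\in S}\omega(k_i)\,,\qquad e_S=\prod_{i\in S}\epsilon_ie^{\ii k_ix}\,,
\]
where $\omega(k)=\frac2h\sin\frac{hk}2$ and the $\epsilon_i$ are commuting symbols with $\epsilon_i^2=0$. Assume that $k_S\neq0$ for all nonempty proper $S$. Let $\mathcal R$ be the ring of complex rational functions on the hyperplane $\sum k_i=0$ whose denominators are products of these $k_S$.

Polynomial maps can be evaluated on combinations of the $e_S$. We write $\co f$ for the coefficient of $\epsilon_1\cdots\epsilon_5$ in the value of a scalar $f$. Since $\partial$ and $\partial^{-1}$ multiply each $e_S$ by a fixed element of $\mathcal R$, $\co f$ is a polynomial over $\mathcal R$ in the coefficients of the combination.

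We evaluate \eqref{eq:JX} at $w=(R+P,R-P)$, where
\[
R=\sum_{1\leq|S|\leq3}r_Se_S\,,\qquad P=\sum_{1\leq|S|\leq3}\frac{\Omega_S}{\omega(k_S)}r_Se_S\,.
\]
Writing $\mathcal N(R)=\sum\nu_Se_S$, we define the coefficients recursively by $r_{\{i\}}=1$ and
\begin{equation}\label{eq:rec}
r_S=\pi_S\nu_S\,,\qquad\pi_S=\frac{\omega(k_S)^2}{\Omega_S^2-\omega(k_S)^2}=h^{-2}\Big(\frac{12k_S}{k_S^3-\sum_{i\in S}k_i^3}+\Oh(h^2)\Big)\,,\qquad|S|=2,3\,.
\end{equation}
The last denominator equals $3k_ik_j(k_i+k_j)$ or $3(k_i+k_j)(k_i+k_l)(k_j+k_l)$. Hence $h^2\pi_S$ and $r_S$ lie in $\mathcal R[[h^2]]$.

Let $\dot w$ be obtained from $w$ by multiplying each $e_S$ by $\ii\Omega_S$. Our definitions are such that
\[
X(w)=\dot w+(1,-1)\sum_{|S|=4}\ii\,\omega(k_S)\nu_Se_S\,.
\]
There is no term with $|S|=5$ because $\omega(0)=0$. Put $\Omega=\sum_{i=1}^5\omega(k_i)$, so that $\co{J'\dot w}=\ii\Omega\co J$. The terms with $|S|=4$ contribute only through the quadratic part $\av{U_{2x}^2}+\Oh(h^2)$ of $J$. If $\hat\imath$ denotes the complement of $\{i\}$, then \eqref{eq:JX} becomes
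\begin{equation}\label{eq:ident}
\ii\Omega\co J+\sum_{i=1}^5b_i\,\nu_{\hat\imath}=h^8\co E+\Oh(h^{10})\,,\qquad b_i=-4\ii k_i^5+\Oh(h^2)\,.
\end{equation}
All terms lie in $\mathcal R[[h^2]]$, and the lattice points considered are Zariski dense in the hyperplane. So \eqref{eq:ident} is an identity in $\mathcal R[[h^2]]$, and we may substitute real wave numbers.

Let $k^0=2\pi(1,5,-7,-8,9)$. None of its nonempty proper subsums vanishes. We have $h^{-2}\Omega=-\frac1{24}\sum k_i^3+\Oh(h^2)$, and $k^0$ is a regular zero of $\sum k_i^3$ on the hyperplane. By the implicit function theorem, there is a curve $k=k^0+\Oh(h^2)$ in the hyperplane, analytic in $h^2$, on which $\Omega=0$. We substitute it in \eqref{eq:ident}.

On this curve $\pi_S=\pi_{S^c}$. From \eqref{eq:rec} we get $r_{ij}=h^2\pi_{ij}$ and $r_{ijl}=h^4\pi_{ijl}(\phi_3+\pi_{ij}+\pi_{il}+\pi_{jl})$. Moreover
\[
\nu_{1234}=h^6\phi_4+h^4\phi_3\sum_{i<j\leq4}r_{ij}+h^2\sum_{i<j<l\leq4}r_{ijl}+h^2(r_{12}r_{34}+r_{13}r_{24}+r_{14}r_{23})\,.
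\]
It follows that, for every $i$,
\[
\nu_{\hat\imath}=h^6(\phi_4+\phi_3\Sigma_1+\Sigma_2)\,.
\]
Here $\Sigma_1$ is the sum of the ten $\pi_{jl}$, and $\Sigma_2$ is the sum of the fifteen products $\pi_{jl}\pi_{j'l'}$ over disjoint pairs.

The same computation applies to the Toda chain. There the right side of \eqref{eq:ident} vanishes to all orders, by Theorem \ref{thm:toda}. Since $\sum(k_i^0)^5\neq0$, we conclude that $1+\Sigma_1+\Sigma_2=0$. Thus $\nu_{\hat\imath}=h^6(\delta_4+\delta_3\Sigma_1)$.

To compute $\Sigma_1$, let $y_i=\tan(hk_i/4)$, and let $\sigma_1,\dots,\sigma_5$ be the elementary symmetric functions of the $y_i$. The addition formulas give
\[
\pi_{ij}=\frac{\cos^2(h(k_i+k_j)/4)}{\sin(hk_i/2)\sin(hk_j/2)}=\frac{(1-y_iy_j)^2}{4y_iy_j}\,,\qquad\text{so}\qquad\Sigma_1=\frac14\Big(\frac{\sigma_3}{\sigma_5}-20+\sigma_2\Big)\,.
\]
Put $Q(\zeta)=\prod(1+\zeta y_i)$. Since $\sum k_i=0$, the number $Q(\ii)$ is real, that is, $\sigma_1-\sigma_3+\sigma_5=0$. Since $\Omega=0$,
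\[
\sigma_1-3\sigma_3+5\sigma_5=\operatorname{Re}Q'(\ii)=Q(\ii)\sum\frac{y_i}{1+y_i^2}=\frac{Q(\ii)}2\sum\sin\frac{hk_i}2=0\,.
\]
Hence $\sigma_3=2\sigma_5$, and we obtain the exact formula
\begin{equation}\label{eq:amp}
\nu_{\hat\imath}=h^6\Big(\delta_4-\frac92\delta_3+\frac{\delta_3}4\sum_{j<l}\tan\frac{hk_j}4\tan\frac{hk_l}4\Big)\,.
\end{equation}
In case b) this equals $-\frac{\delta_3}{128}h^8\sum_j(k_j^0)^2+\Oh(h^{10})$. By \eqref{eq:ident}, at $h=0$ and $k=k^0$,
\begin{equation}\label{eq:E}
\co E=\frac{\ii\,\delta_3}{32}\sum_j(k_j^0)^2\sum_j(k_j^0)^5\neq0\,.
\end{equation}

It remains to identify \eqref{eq:E} with a coefficient in Birkhoff coordinates. In the Taylor series of $U$ as a function of $z$, substitute $z_{k_i^0}=2\epsilon_i$ and set all other coordinates to zero. All actions then vanish. By \eqref{eq:freq}, the fields $K_1$ and $K_3$ act as $\dot\epsilon_i=\ii k_i^0\epsilon_i$ and $\dot\epsilon_i=-\ii(k_i^0)^3\epsilon_i$. The result of the substitution therefore has the form $U=\sum u_Se_S$, where $u_{\{i\}}=2$ and, at $k=k^0$,
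\[
\Big(k_S^3-\sum_{i\in S}k_i^3\Big)u_S=3k_S\,(U^2)_S\,.
\]
By \eqref{eq:rec}, the numbers $2r_S$ satisfy the same recursion at $h=0$, where $w=(2R,0)$. Only the coefficients with $|S|\leq3$ enter $\co E$, because $E$ has no terms of degree less than three. So \eqref{eq:E} is $2^5$ times the coefficient in $E(U,0)$ of the reduced resonant monomial $z_{k_1^0}\cdots z_{k_5^0}$. By Theorem \ref{thm:poinc}, iv) fails for $N=4$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Formula \eqref{eq:amp} contains both of the first two obstructions. Its leading term recovers \eqref{eq:cond} without the brackets of Section \ref{sec:nf}. Its next term forces $\beta=\beta_T$.
\end{remark}

\section{Proof of Theorem \ref{thm:time}}\label{sec:time}

The normal form does not by itself give estimates, because its remainders lose derivatives. We first show that almost no energy reaches wave numbers beyond $n^\theta$, as long as one fixed Sobolev norm stays bounded. Each lost derivative then costs only a factor $n^\theta$. In this section wave numbers are integers, $w$ is given by \eqref{eq:w}, and time is $t=h\tau$. By reversibility it suffices to treat $t\geq0$.

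\begin{theorem}\label{thm:tail}
Let $0<\theta\leq\frac12$ and $\lambda>0$, and let $s\geq2+4(\lambda+2)/\theta$ be an integer. For all $\rho,M>0$ there is a constant $C$, independent of $n$, with the following property. If $w(0)\in\mathcal B$ and $\|w(t)\|_s\leq\rho$ for $0\leq t\leq t_0\leq n^\lambda$, then
\[
\sum_{|k|\geq n^\theta}|\hat w_k(t)|^2\leq Cn^{-M}\qquad\text{for}\quad0\leq t\leq t_0\,.
\]
\end{theorem}

The point is that $s$ does not depend on $M$.

\begin{proof}
We may assume that $n$ is large. Since $\hat R_{k+n}=-\hat R_k$ and $\hat P_{k+n}=\hat P_k$, the variables $a_k=\hat R_k+\hat P_k$, $k\in\Z/2n\Z$, contain the Fourier coefficients of both $U$ and $-V$. They satisfy $a_{-k}=\bar a_k$ and $a_0=a_n=0$, and we omit the indices $0$ and $n$. On its grid, $R=\frac12\sum a_ke^{2\pi\ii kx}$. The equations of motion are
\[
\dot a_k=\ii\omega_k\big(a_k+\widehat{\mathcal N(R)}_k\big)\,,\qquad\omega_k=2n\sin(\pi k/n)\,.
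\]
Let $|k|_*$ be the distance from $k$ to $n\Z$. It is comparable to $|\omega_k|$. Define the action of the high modes by
\[
\Gamma_K=\sum_{K\leq k\leq n-K}\frac{|a_k|^2}{\omega_k}=\frac12\sum_{|k|_*\geq K}\frac{|a_k|^2}{|\omega_k|}\,.
\]
Fix an integer $d\geq2$ with $2d\geq\lambda+M+2$. We shall prove that, for $n^{\theta/2}\leq K\leq n^\theta$,
\begin{equation}\label{eq:iter}
\sup_{[0,t_0]}\Gamma_K\leq Cn^{-\theta/4}\sup_{[0,t_0]}\Gamma_{K/2d}+Cn^{-M-1}\,.
\end{equation}
Constants may depend on $s,d,\rho,\theta,\mathcal B$, but not on $n$ or $K$. Since $\Gamma_K\leq C$, a bounded number of iterations of \eqref{eq:iter} gives $\Gamma_{n^\theta}\leq Cn^{-M-1}$, and the theorem follows.

\paragraph{A linear equation for the high modes.}
Put $L=\sqrt K$. Call $a_k$ \emph{low} if $|k|_*\leq L$, and let $R^{\rm lo}$ be the corresponding part of $R$. The other coefficients have $\ell^1$ norm at most $CL^{1-s}$. Let $\mathcal N_d$ be the Taylor polynomial of $\mathcal N$ of degree $d$, so that $\mathcal N(R)-\mathcal N_d(R)=\Oh(h^{2d})$. The low variables satisfy
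\begin{equation}\label{eq:low}
\dot a_k=\ii\omega_ka_k+f_k+\Oh\big(L(L^{1-s}+h^{2d})\big)\,,\qquad f_k=\ii\omega_k\,\widehat{\mathcal N_d(R^{\rm lo})}_k\,.
\end{equation}
Let $\omega=\operatorname{diag}(\omega_k)$, and let $B$ be the Hermitian matrix $B_{kl}=\frac12\widehat{\mathcal N_d'(R^{\rm lo})}_{k-l}$. We claim that
\begin{equation}\label{eq:high}
\dot a=\ii\omega(1+B)a+e\,,\qquad\|e\|_{\ell^2(|k|_*\geq K/2)}\leq Cn\big(L^{1-s}\|a\|_{\ell^2(|k|_*\geq K/2d)}+h^{2d}\big)\,.
\end{equation}
To see this, expand $\mathcal N_d(R)-\mathcal N_d'(R^{\rm lo})R$ in the $a_k$. Products of low variables do not reach $|k|_*\geq K/2$. Products with exactly one non-low factor cancel. In any other product that reaches $|k|_*\geq K/2$, one factor has index $|l|_*\geq K/2d>L$, and another factor is not low. Young's inequality gives \eqref{eq:high}.

All polynomials in the low variables that occur below have bounded degree. For such a polynomial $Q$, let $\|Q\|$ be the sum of the moduli of its coefficients. Its value along the solution is at most $C\|Q\|$. There are $\Oh(L^{j-1})$ monomials of degree $j$ whose indices have a given sum modulo $n$. Hence
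\begin{equation}\label{eq:Bf}
\|f_k\|\leq Ch^2L^2\,,\qquad\|B_{kl}\|\leq Ch^2\,,\qquad B_{kl}=0\ \text{ if }|k-l|_*>dL\,.
\end{equation}
On matrices with polynomial entries, consider the derivations
\[
\mathsf D_0Q=\sum_{k\text{ low}}\ii\omega_ka_k\frac{\partial Q}{\partial a_k}-[\ii\omega,Q]\,,\qquad\mathsf D_1Q=\sum_{k\text{ low}}f_k\frac{\partial Q}{\partial a_k}-[\ii\omega B,Q]\,.
\]

\paragraph{The divisors.}
Let $\Pi_0$ be the coordinate projector onto $K\leq k\leq n-K$. The words diagonal and off-diagonal refer to the blocks defined by $\Pi_0$. The derivation $\mathsf D_0$ multiplies a monomial $a_{k_1}\cdots a_{k_j}$ in the entry $(k,l)$ by $-\ii\Delta$, where $\Delta=\omega_k-\omega_l-\sum\omega_{k_i}$. For an off-diagonal entry with $|k-l|_*\leq CL$,
\begin{equation}\label{eq:div}
|\Delta|\geq C^{-1}h^2K|k|_*\,.
\end{equation}
By symmetry it suffices to check this when $K\leq k\leq n-K$. If $\omega_l<0$, then $\Delta\geq\omega_k-CL\geq C^{-1}|k|_*$. If $\omega_l>0$, then $|l|_*<K\leq|k|_*\leq K+CL$. In that case, expanding the sine gives
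\[
\Delta\in2\pi\Z-\tfrac{\pi^3}3h^2\big(|k|_*^3-|l|_*^3+\Oh(L^3+h^2K^5)\big)\,.
\]
Here $|k|_*^3-|l|_*^3\geq K^2$, while $L^3+h^2K^5\leq2K^{3/2}$. The correction to $2\pi\Z$ thus has modulus between $C^{-1}h^2K^2$ and $Ch^2K^3\leq Cn^{-1/2}$. This proves \eqref{eq:div}.

\paragraph{An almost invariant projector.}
For $1\leq j\leq s$ define
\[
\Pi_j=(1-2\Pi_0)H_j-\mathsf D_0^{-1}(\mathsf D_1\Pi_{j-1})^{\rm off}\,,\qquad H_j=\sum_{0<i<j}\Pi_i\Pi_{j-i}\,,
\]
where ``off'' denotes the off-diagonal part. By induction, the entry $(k,l)$ of $\Pi_j$ and of $\mathsf D_1\Pi_j$ vanishes unless $|k-l|_*\leq CL$ and $|k|_*\geq K-CL$. So the definition makes sense by \eqref{eq:div}. Each row and column has $\Oh(L)$ nonzero entries. From \eqref{eq:Bf} and \eqref{eq:div} we get inductively
\begin{equation}\label{eq:Pi}
\|(\mathsf D_1\Pi_j)_{kl}\|\leq Ch^2|k|_*L^{-j}\quad(j\geq0)\,,\qquad\|(\Pi_j)_{kl}\|\leq CL^{-j-1}\quad(j\geq1)\,.
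\end{equation}

We claim that $\Pi(\zeta)=\sum\zeta^j\Pi_j$ is idempotent and is annihilated by $\mathsf D_\zeta=\mathsf D_0+\zeta\mathsf D_1$, modulo $\zeta^{s+1}$. Suppose that the partial sum $\Pi$ up to $j-1$ has both properties modulo $\zeta^j$. Then $H_j$ is the coefficient of $\zeta^j$ in $\Pi^2-\Pi$. This matrix commutes with $\Pi$, so $H_j$ commutes with $\Pi_0$. Adding the diagonal term $\zeta^j(1-2\Pi_0)H_j$ therefore makes $\Pi$ idempotent modulo $\zeta^{j+1}$.

Now apply $\mathsf D_\zeta$ to $\Pi^2=\Pi$. The coefficient $F$ of $\zeta^j$ in $\mathsf D_\zeta\Pi$ satisfies $F=F\Pi_0+\Pi_0F$, so it is off-diagonal. Since $\mathsf D_0$ preserves blocks, $F=(\mathsf D_1\Pi_{j-1})^{\rm off}$. Subtracting $\zeta^j\mathsf D_0^{-1}F$ removes $F$ and preserves idempotency modulo $\zeta^{j+1}$. This proves the claim. In particular, $\Pi:=\Pi_0+\dots+\Pi_s$ satisfies $(\mathsf D_0+\mathsf D_1)\Pi=\mathsf D_1\Pi_s$.

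Put $\widetilde\Gamma=(\omega^{-1}\Pi a,a)_{\ell^2}$. On the support of $\Pi$, the numbers $|\omega_k|$ and $|\omega_l|$ are comparable. So \eqref{eq:Pi} and Schur's test give
\[
|\widetilde\Gamma-\Gamma_K|\leq CL^{-1}\Gamma_{K/2}\,.
\]
Since $B$ is Hermitian, \eqref{eq:high} yields
\[
\frac{d\widetilde\Gamma}{dt}=\big(\omega^{-1}(\dot\Pi-[\ii\omega(1+B),\Pi])a,a\big)+(\omega^{-1}\Pi e,a)+(\omega^{-1}\Pi a,e)\,.
\]
The matrix $\dot\Pi-[\ii\omega(1+B),\Pi]$ equals $\mathsf D_1\Pi_s$, up to the contribution of the error in \eqref{eq:low}. By \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:Pi},
\[
\Big|\frac{d\widetilde\Gamma}{dt}\Big|\leq Cn^2L^{1-s}\,\Gamma_{K/2d}+Cn^{1-2d}\,.
\]
Our choice of $s$ gives $n^{\lambda+2}L^{1-s}\leq L^{-1}\leq n^{-\theta/4}$. Also $\Gamma_K(0)\leq Cn^{-M-1}$, because $\mathcal B$ is bounded in every Sobolev norm. Integrating in time gives \eqref{eq:iter}.
\end{proof}

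\begin{proof}[Proof of Theorem \ref{thm:time}]
Take the transformation of Theorem \ref{thm:nf}, or that of Theorem \ref{thm:toda} if $N_*=\infty$. Truncate it, the field $X$ and the transformed field after order $h^{2N+2}$. Call the results $\Psi_h$, $X_h$ and $\widetilde X_h$, all acting on pairs. The first component of $\widetilde X_h$ is a combination of the $K_{2j+1}(U)$ with scalar coefficients, plus $h^{2N+2}Y$. Here we set $Y=0$ if $N<N_*$. The difference $\Psi_h'X_h-\widetilde X_h\circ\Psi_h$ is $h^{2N+4}$ times a polynomial in $h$ with coefficients in $\mathcal A^2$.

For any $f\in\mathcal A$ there is an $m$ such that, for all integers $r\geq1$,
\begin{equation}\label{eq:loss}
\|f(w)\|_r\leq C_r(1+\|w\|_{r+m})^m\,,\qquad\|f'(w)v\|_r\leq C_r(1+\|w\|_{r+m})^m\|v\|_{r+m}\,.
\end{equation}
This holds because $H^r$ is an algebra. Fix one $m$ for the finitely many expressions above.

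Let $\theta\in(0,\frac12]$, to be chosen below. Take $s_0\geq s+m$ so large that Theorem \ref{thm:tail} applies with index $s_0$ and $\lambda=2N+2$. Suppose that $\|w\|_{s_0}\leq\rho$ on $[0,t_0]$, with $t_0\leq n^\lambda$. In any fixed Sobolev norm, the part of $w$ with $|k|\geq n^\theta$ is then smaller than any power of $h$. Consequently $\|w\|_{s_0+l}\leq C_ln^{l\theta}$ for every $l\geq0$.

In the lattice equations we may replace $w$ by its part with $|k|<n^\theta$, and $\mathcal N$ by a Taylor polynomial of sufficiently high degree. The resulting error in $H^{s_0+m}$ is $\Oh(h^{2N+4})$. For large $n$ there is then no aliasing, so products on the grid agree with products of functions. These products are bounded in $H^{s_0}$ and have wave numbers $\Oh(n^\theta)$. Expanding $D_h$, we obtain
\[
\|w_t-X_h(w)\|_{s_0+m}\leq Ch^{2N+4}n^{(m+2N+5)\theta}\,.
\]
By \eqref{eq:loss}, $\widetilde w=(\widetilde U,\widetilde V)=\Psi_h(w)$ satisfies
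\[
\|\widetilde w-w\|_{s_0}\leq Ch^2n^{m'\theta}\,,\qquad\|\widetilde w_t-\widetilde X_h(\widetilde w)\|_{s_0}\leq Ch^{2N+4}n^{m'\theta}\,,\qquad\|Y(\widetilde w)\|_{s_0}\leq Cn^{m'\theta}\,.
\]
The exponent $m'$ depends only on $m$ and $N$, not on $\theta$ or $s_0$. We may thus choose $\theta$ with $m'\theta\leq1$, and also with $m'\theta\leq\varepsilon$ if $\varepsilon>0$.

The fields $K_{2j+1}$ conserve every KdV integral. So for $j\leq s_0$,
\[
\frac d{dt}I_j(\widetilde U)=h^{2N+2}I_j'(\widetilde U)Y(\widetilde w)+\Oh(h^{2N+3})\,.
\]
If $\varepsilon>0$, then $|I_j'(\widetilde U)Y|\leq Cn^\varepsilon$. If $\varepsilon=0$, Theorem \ref{thm:nf} gives $Y(\widetilde w)=\partial(\psi(\widetilde U))$, where $\psi$ is a polynomial with bounded coefficients. The only term of $I_j'(\widetilde U)Y$ with more than $s_0$ derivatives on one factor is then
\[
2\av{\psi'(\widetilde U)\,\partial^{s_0}\widetilde U\,\partial^{s_0+1}\widetilde U}=-\av{\psi'(\widetilde U)_x\,(\partial^{s_0}\widetilde U)^2}\,.
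\]
Hence $|I_j'(\widetilde U)Y|\leq C$. The same holds for $\widetilde V$. In both cases,
\begin{equation}\label{eq:drift}
\Big|\frac d{dt}I_j(\widetilde U)\Big|+\Big|\frac d{dt}I_j(\widetilde V)\Big|\leq Ch^{2N+2-\varepsilon}\,,\qquad j\leq s_0\,.
\end{equation}

It remains to choose $\rho$. Let $\rho_0$ bound $|I_0|,\dots,|I_{s_0}|$ on both components of the elements of $\mathcal B$. Choose $\rho$ so that $\|\cdot\|_{s_0}\leq\rho-2$ whenever these integrals are bounded by $\rho_0+2$. Let $c$ be small, $n$ large and $t_0\leq cn^{2N+2-\varepsilon}$. By \eqref{eq:drift}, the integrals of $\widetilde w$ are bounded by $\rho_0+2$ on $[0,t_0]$. Thus $\|\widetilde w\|_{s_0}\leq\rho-2$ and $\|w\|_{s_0}\leq\rho-1$ there. By continuity, the solution exists and satisfies $\|w\|_{s_0}\leq\rho$ for all $t\leq cn^{2N+2-\varepsilon}$, that is, for $\tau\leq cn^{2N+3-\varepsilon}$.

Finally, $s_0\geq s+m$ gives $\|\widetilde w-w\|_s\leq Ch^2$. Integrating \eqref{eq:drift} now proves the stated estimate for $I_j(U)$ and $I_j(V)$.
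\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCM} D. Bambusi, A. Carati, A. Maiocchi, A survey on rigorous results for the dynamics of periodic FPU chains, arXiv:2606.07018.
\bibitem{BG} D. Bambusi, B. Gr\'ebert, Birkhoff normal form for partial differential equations with tame modulus, Duke Math. J. 135 (2006).
\bibitem{BKP} D. Bambusi, T. Kappeler, T. Paul, From Toda to KdV, Nonlinearity 28 (2015).
\bibitem{BM} D. Bambusi, A. Maspero, Birkhoff coordinates for the Toda lattice in the limit of infinitely many particles with an application to FPU, J. Funct. Anal. 270 (2016).
\bibitem{BP06} D. Bambusi, A. Ponno, On metastability in FPU, Comm. Math. Phys. 264 (2006).
\bibitem{BP26} D. Bambusi, A. Ponno, Long time stability of low-frequency packets of modes at finite total energy, arXiv:2609.23119.
\bibitem{BDS} P. Batra, B. Dobrescu, D. Spivak, Anomaly-free sets of fermions, J. Math. Phys. 47 (2006).
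\bibitem{Du} B. Dubrovin, On universality of critical behaviour in Hamiltonian PDEs, Amer. Math. Soc. Transl. Ser. 2, 224 (2008).
\bibitem{FPU} E. Fermi, J. Pasta, S. Ulam, Studies of nonlinear problems, Los Alamos report LA-1940 (1955).
\bibitem{Fl} H. Flaschka, The Toda lattice. II. Existence of integrals, Phys. Rev. B 9 (1974).
\bibitem{GP} M. Gallone, A. Ponno, Hamiltonian field theory close to the wave equation: from Fermi-Pasta-Ulam to water waves, arXiv:2202.13454.
\bibitem{GPR} M. Gallone, A. Ponno, B. Rink, Korteweg-de Vries and Fermi-Pasta-Ulam-Tsingou: asymptotic integrability of quasi unidirectional waves, J. Phys. A 54 (2021); arXiv:2010.03520.
\bibitem{Gi} D. Gieseker, Toda and KdV, J. Differential Geom. 64 (2003).
\bibitem{HK} Y. Hiraoka, Y. Kodama, Normal form and solitons, Lecture Notes in Phys. 767 (2009); arXiv:nlin/0206021.
\bibitem{HJ} Y. Hong, J. Jang, Long-time Korteweg-de Vries approximation for the Fermi-Pasta-Ulam-Tsingou system, arXiv:2609.30668.
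\bibitem{KP} T. Kappeler, J. P\"oschel, \emph{KdV \& KAM}, Springer, 2003.
\bibitem{KL} H. Koch, R. Liu, The Fermi-Pasta-Ulam system and the Korteweg-de Vries equation: a low-regularity continuum limit, arXiv:2609.27190.
\bibitem{Ko} Y. Kodama, Normal forms for weakly dispersive wave equations, Phys. Lett. A 112 (1985).
\bibitem{KM} Y. Kodama, A. V. Mikhailov, Obstacles to asymptotic integrability, in \emph{Algebraic Aspects of Integrable Systems}, Birkh\"auser, 1997.
\bibitem{La} P. D. Lax, Periodic solutions of the KdV equation, Comm. Pure Appl. Math. 28 (1975).
\bibitem{Ne} G. Nenciu, Linear adiabatic theory. Exponential estimates, Comm. Math. Phys. 152 (1993).
\bibitem{ZK} N. J. Zabusky, M. D. Kruskal, Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states, Phys. Rev. Lett. 15 (1965).
\bibitem{ZOOC} V. E. Zakharov, A. V. Odesskii, M. Onorato, M. Cisternino, Integrable equations and classical S-matrix, arXiv:1204.2793.
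\bibitem{ZS} V. E. Zakharov, E. I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988).
\end{thebibliography}

\end{document}
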